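# Sampled-Data Control of the Stefan System: Maximal Sampling Diameter and Optimal Decay Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when the Zero-Order-Hold (ZOH) implementation of the energy-shaping feedback for the one-phase Stefan problem keeps the model valid, and how fast it converges. Koga, Karafyllis and Krstic proved validity and exponential stability for sampling intervals in $[r,R]$, provided that $r>0$ and that the gain $c$ satisfies $cR<1$. We prove that validity holds for all admissible data and schedules if and only if $cR\le\Theta(\ell)$. Here $\ell=s_r\sqrt{c/\alpha}$, where $s_r$ is the setpoint and $\alpha$ is the diffusivity. The nondecreasing function $\Theta$ is characterized by a one-parameter family of trajectories. It equals $1$ exactly for $\ell\le\pi/2$, and $\Theta(\ell)=\sqrt2-2^{-5/4}\sqrt\pi/\ell+o(1/\ell)$ as $\ell\to\infty$. Throughout this range, with no lower bound on the sampling intervals, the squared norm of the error decays at the rate $2\min\{c,\pi^2\alpha/(4s_r^2)\}$, with a quadratic prefactor when the two entries coincide. Both the rate and the prefactor are optimal.

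## 1 Introduction

### 1.1 Background

The Stefan problem describes melting by a heat equation on an interval whose endpoint moves according to the heat flux that reaches it. The one-phase model is meaningful only while the liquid stays at or above the melting temperature. A controller must therefore respect a state constraint while it steers the interface.

Enthalpy-based feedback for this system was studied by Petrus, Bentsman and Thomas [4]. Koga, Diagne and Krstic [3] obtained an exponentially stabilizing law by backstepping. The closest work to ours is by Koga, Karafyllis and Krstic [1], with journal version [2], who applied ZOH to that law. For sampling intervals in $[r,R]$ with $0<r\le R<1/c$, Theorem 1 of [1] gives validity and the $L_2$ estimate

$$\Psi(t)\le M(r)\Psi(0)e^{-bt},\qquad b=\tfrac18\min\{c,\alpha/s_r^2\}.\tag{1}$$

The constant $M(r)$ given there is unbounded as $r\to0$.

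Later work treats event-triggered output feedback [5], safety under actuator dynamics [6,7], and trajectory tracking with a second-order interface law [8]. In these designs, as in [1], validity is obtained by keeping the heat input nonnegative. For example, the trigger in [5] forces an update after time $1/c$ for this purpose. A nonnegative input is only a sufficient condition, however, because a warm liquid tolerates some cooling. To our knowledge, neither the true limit on the sampling intervals nor the true decay rate has been identified.

### 1.2 Contributions and results

We improve Theorem 1 of [1] in three ways.

1. The condition $cR<1$ is replaced by the necessary and sufficient condition $cR\le\Theta(\ell)$. This range includes sign-changing inputs exactly when $c$ exceeds the slowest diffusion rate $\pi^2\alpha/(4s_r^2)$.
2. The rate $b$ is replaced by the optimal rate, which is between $16$ and $4\pi^2$ times larger. The estimate holds in $L_\infty$ as well as in $L_2$.
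3. The lower bound $r$ is removed, and the constant in the estimate does not depend on the schedule.

From [1] we take the observation that the energy obeys an explicit recursion, so the input can be computed in advance. In place of backstepping, we use a comparison principle for the spatial integral of the temperature. Passing between the Stefan problem and its integrated form is a classical device; see Schatz [14]. Our main step is to compare rescaled solutions in this variable, which identifies the worst initial state and the worst schedules.

### 1.3 Organization

Section 2 recalls the model and its well-posedness. Section 3 states and proves the main theorem. Section 4 evaluates the threshold $\Theta$. Section 5 applies the results to paraffin, and Section 6 concludes.

## 2 Description of the One-Phase Stefan Problem

The liquid occupies the part $[0,s(t)]$ of a material of length $L$. Its temperature $T$ and the interface $s$ satisfy

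$$\begin{aligned}&T_t=\alpha T_{xx}\quad(0<x<s(t)),\qquad -kT_x(0,t)=q_{\rm c}(t),\\ &T(s(t),t)=T_{\rm m},\qquad \dot s(t)=-\beta T_x(s(t),t),\end{aligned}\tag{2}$$

with $T(\cdot,0)=T_0$, $s(0)=s_0$, and constants $\alpha,\beta,k>0$. The model requires

$$T(x,t)\ge T_{\rm m}\quad(0\le x\le s(t)),\qquad 0<s(t)<L,\qquad t>0.\tag{3}$$

We study (2) without imposing $s<L$, and call a solution *valid* on a time interval if $T\ge T_{\rm m}$ there. For closed-loop solutions that are valid for all time, the second condition in (3) will follow.

**Assumption 1.** $0<s_0<L$, $T_0\in C^1[0,s_0]$, $T_0\ge T_{\rm m}$, and $T_0(s_0)=T_{\rm m}$.

The last equality is the compatibility condition for classical solutions. It is left implicit in [1] and is stated in [8]. We use the following classical results. Part (a) has no sign restriction on the input [9,10]. For part (b), see [11–13].

**Lemma 1.** *Let $q_{\rm c}$ be piecewise continuous and bounded on bounded intervals.*

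*(a) Under Assumption 1, (2) has a unique classical solution on a maximal interval $[0,t_{\max})$. If $t_{\max}<\infty$, then $\liminf s(t)=0$ or $\limsup|\dot s(t)|=\infty$ as $t\to t_{\max}$.*

*(b) The same holds for $s_0=0$ if $q_{\rm c}$ is a positive constant near $t=0$. In this case $s(t)>0$ for $0<t<t_{\max}$.*

The next lemma is a standard consequence of the maximum principle.

**Lemma 2.** *Let $T(0,t)\ge T_{\rm m}$ on $[0,\bar t)$, where $\bar t\le t_{\max}$ is finite. Then the solution is valid on $[0,\bar t]$, it satisfies $\dot s\ge0$ there, and $t_{\max}>\bar t$. Moreover, a solution that is valid up to some time continues to exist and to be valid as long as $q_{\rm c}\ge0$.*

*Proof.* The maximum principle gives $T\ge T_{\rm m}$, and hence $\dot s\ge0$. Let $\Lambda$ bound $|T_0'|$ and $|q_{\rm c}|/k$ on the intervals concerned. For $t'<\bar t$, the function $T_{\rm m}+\Lambda(s(t')-x)$ is a supersolution for $t\le t'$, and it equals $T$ at $(s(t'),t')$. Thus $\dot s(t')\le\beta\Lambda$, and Lemma 1 gives $t_{\max}>\bar t$. The last assertion follows from the maximum principle with the flux condition at $x=0$. ∎

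## 3 Sampled-Data Control for the One-Phase Stefan Problem

### 3.1 Problem statement and main result

A *schedule* is a sequence $0=t_0<t_1<\cdots$ tending to infinity. We write $\tau_j=t_{j+1}-t_j$. The control law of [1] is

$$q_{\rm c}(t)=-c\left(\frac k\alpha\int_0^{s(t_j)}(T(x,t_j)-T_{\rm m})\,dx+\frac k\beta(s(t_j)-s_r)\right),\quad t\in[t_j,t_{j+1}),\tag{4}$$

with $c>0$. We keep the setpoint condition of [1].

**Assumption 2.** $s_0+\frac\beta\alpha\int_0^{s_0}(T_0-T_{\rm m})\,dx<s_r<L$.

Data satisfying Assumptions 1 and 2 are called *admissible*. Define

$$\Psi(t)=\int_0^{s(t)}(T-T_{\rm m})^2dx+(s(t)-s_r)^2,\qquad \ell=s_r\sqrt{\frac c\alpha},\qquad\mu=\frac{\pi^2\alpha}{4s_r^2},$$

$$\omega(t)=\begin{cases}e^{-\min\{c,\mu\}t},&c\ne\mu,\\(1+ct)e^{-ct},&c=\mu.\end{cases}$$

**Theorem 1.** *There is a nondecreasing function $\Theta:(0,\infty)\to[1,\sqrt2)$, independent of all parameters, with the following properties.*

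*(i) Let $cR\le\Theta(\ell)$. For all admissible data and every schedule with $\sup_j\tau_j\le R$, the system (2), (4) has a unique global solution. It satisfies (3), $\dot s\ge0$, $s\le s_r$, and*

$$\Psi(t)\le M\Psi(0)\,\omega(t)^2,\qquad t\ge0,\tag{5}$$

*where $M$ depends only on $\alpha,\beta,c,s_r$. The estimate also holds with the integral in $\Psi$ replaced by $\max_x(T-T_{\rm m})^2$.*

*(ii) Let $cR>\Theta(\ell)$. There are admissible data with $T_0\equiv T_{\rm m}$ and a schedule with $0<\inf_j\tau_j\le\sup_j\tau_j\le R$ for which no solution satisfies (3) for all time.*

*(iii) For all admissible data and every $R>0$, there are a schedule with $\sup_j\tau_j\le R$ and a constant $m>0$ such that the solution satisfies (3) and $\Psi(t)\ge m\,\omega(t)^2$ for all $t\ge0$.*

The function $\Theta$ is characterized in Proposition 1 and evaluated in Theorem 2. The rest of this section proves Theorem 1.

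### 3.2 Some key properties of the closed-loop system

#### 3.2.1 Scaling and the energy deficit

Measure time in units of $1/c$ and length in units of $\sqrt{\alpha/c}$. Put $u=\beta(T-T_{\rm m})/\alpha$ and $q=\beta q_{\rm c}/(k\sqrt{\alpha c})$. Until Section 5 we keep the same letters for the scaled quantities, so $R$ now stands for $cR$ and the setpoint is $\ell$. We write $\lambda=\mu/c=\pi^2/(4\ell^2)$. The plant becomes

$$u_t=u_{xx},\qquad-u_x(0,t)=q(t),\qquad u(s(t),t)=0,\qquad\dot s=-u_x(s(t),t).\tag{6}$$

The *energy deficit*

$$D(t)=\ell-s(t)-\int_0^{s(t)}u(x,t)\,dx\tag{7}$$

satisfies $\dot D=-q$. With $D_j=D(t_j)$, the control law is $q=D_j$ on $[t_j,t_{j+1})$, and Assumption 2 says that $D_0>0$. As in [1, Lemma 2],

$$D(t)=(1-(t-t_j))D_j\quad(t_j\le t\le t_{j+1}),\qquad D_j=D_0\prod_{i<j}(1-\tau_i).\tag{8}$$

The input is thus determined by $D_0$ and the schedule, and Lemmas 1 and 2 apply to the closed loop. If $R\le1$, then $q\ge0$, and every closed-loop solution is global and valid.

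**Lemma 3.** *A closed-loop solution that is valid for all time satisfies $s\le\ell$.*

*Proof.* The interface is nondecreasing, and $s\le\ell-D$ by (7). This suffices if $D_j\ge0$ infinitely often. Otherwise $D_j<0$ and $\tau_j<1$ for all large $j$. Then $D_j\to0$, because $1-\tau_j\le e^{-\tau_j}$, and the claim follows again. ∎

#### 3.2.2 State transformation and comparison principle

For a solution of (6) with any input, let

$$z(x,t)=D(t)+\int_0^xu(y,t)\,dy,\qquad0\le x\le s(t).$$

Then $z_x=u$ and

$$z_t=z_{xx},\qquad z(0,t)=D(t),\qquad z(s(t),t)=\ell-s(t),\qquad z_x(s(t),t)=0.\tag{9}$$

Validity means that $z$ is nondecreasing in $x$. In the next lemma, only one of the two solutions is assumed to be valid.

**Lemma 4.** *Let $(z,s)$ and $(z^*,s^*)$ be solutions on $[t',\bar t]$ with setpoints $\ell$ and $\ell^*\le\ell$. Suppose that the second is valid and that $s^*\le\ell^*$. Extend $z^*$ by the value $\ell^*-s^*(t)$ for $x>s^*(t)$. Let $0<\kappa\le\ell/\ell^*$ and $\eta\ge0$. If*

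$$z\ge\kappa z^*-\eta\tag{10}$$

*holds at $t=t'$ and at $x=0$, then it holds on $Q=\{t'\le t\le\bar t,\ 0\le x\le s(t)\}$.*

*Proof.* For $\delta>0$, put $w=\kappa z^*-z-\eta-\delta(x+t-t')$. This function is $C^1$ in $x$. Suppose that it has a positive maximum over $Q$ at $(x_0,\sigma)$. Then $x_0>0$ and $\sigma>t'$. There are four cases.

*Case $x_0=s(\sigma)<s^*(\sigma)$.* Since $z^*$ is nondecreasing in $x$, at this point we have

$$\kappa z^*\le\frac\ell{\ell^*}(\ell^*-s^*)\le\ell-s^*<\ell-s=z.$$

Thus $w<0$, a contradiction.

*Case $x_0=s(\sigma)\ge s^*(\sigma)$.* Here $w_x=-\delta<0$, which is impossible for a maximum at the right endpoint.

*Case $x_0<\min\{s(\sigma),s^*(\sigma)\}$.* Here $w_t-w_{xx}=-\delta$, whereas a maximum requires $w_t\ge0\ge w_{xx}$.

*Case $s^*(\sigma)\le x_0<s(\sigma)$.* We have $w_x=0$ at the maximum, and $z^*(\cdot,\sigma)$ is constant to the right of $x_0$. Hence $z_{xx}(x_0,\sigma)\ge0$. For $t\le\sigma$, the function $z^*(x_0,t)=\ell^*-s^*(t)$ is nonincreasing. The left time derivative of $w$ is therefore at most $-z_{xx}-\delta<0$, again a contradiction.

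So $w\le0$, and we let $\delta\to0$. ∎

#### 3.2.3 The worst initial state and the worst schedules

Let $R>1$ and $\varepsilon=R-1$. For $\theta\ge0$, define

$$d_\theta(t)=\begin{cases}1-t,&0\le t\le R,\\-\varepsilon e^{-(t-R)},&R\le t\le R+\theta,\\-\varepsilon e^{-\theta}\,(1-(t-R-\theta)),&R+\theta\le t\le2R+\theta.\end{cases}\tag{11}$$

The *test solution* with parameter $\theta$ is the solution of (6) with $s_0=0$ and $q=\ell g_\theta$, where

$$g_\theta(t)=-\dot d_\theta(t)=\begin{cases}1,&0\le t<R,\\-\varepsilon e^{-\min\{t-R,\theta\}},&R\le t\le2R+\theta.\end{cases}\tag{12}$$

Its deficit is $\ell d_\theta$. It starts with no liquid, holds the input for time $R$, applies the continuous-time feedback for time $\theta$, and then holds for time $R$ once more.

We call a test solution valid if it exists and is valid on $[0,2R+\theta]$. In that case it satisfies $s<\ell$, since $s$ is nondecreasing and $d_\theta(2R+\theta)=\varepsilon^2e^{-\theta}>0$.

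**Proposition 1.** *For $\ell>0$ and $R>1$, the following statements are equivalent.*

- *(A) Every closed-loop solution with admissible data and $\sup_j\tau_j\le R$ is global and valid.*
- *(B) Every closed-loop solution with admissible data $u_0\equiv0$ and $0<\inf_j\tau_j\le\sup_j\tau_j<R$ is global and valid.*
- *(C) The test solution is valid for every $\theta\ge0$.*

*Moreover, (C) for a setpoint $\ell^*$ implies (A) for every setpoint $\ell\ge\ell^*$.*

*Proof.* Clearly (A) implies (B).

**(B) implies (C).** Fix $\theta$ and take $n$ large. Start the closed loop from $s_0=\ell/n$ and $u_0=0$. Use one sampling interval of length $R-\varepsilon/n$, then $n$ intervals of length $\theta/n$ (none if $\theta=0$), then one of length $R-\varepsilon/n$, and then intervals of length $1$.

By (B) and Lemma 3, this solution $z^{(n)}$ is valid and its interface stays at or below $\ell$. By (8), its deficit $D^{(n)}$ satisfies

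$$\eta_n:=\max_{[0,2R+\theta]}|D^{(n)}-\ell d_\theta|\to0.$$

Let $z$ be the test solution. Its domain at $t=0$ is the single point $x=0$. Lemma 4 with $\kappa=1$ gives

$$z(x,t)\ge z^{(n)}(x,t)-\eta_n\ge D^{(n)}(t)-\eta_n$$

for all $t\le2R+\theta$ at which $z$ exists. In the limit, $z(x,t)\ge z(0,t)$. Hence $u(0,t)\ge0$, and Lemma 2 gives (C).

**(C) for $\ell^*$ implies (A) for $\ell\ge\ell^*$.** Suppose inductively that the closed-loop solution is valid on $[0,t_j]$. If $D_j\ge0$, it is valid on $[0,t_{j+1}]$ by Lemma 2.

Assume $D_j<0$, and fix $\bar t\in(t_j,t_{j+1}]$ in the interval of existence. By Lemma 2, it suffices to prove $u(0,\bar t)\ge0$.

Let $i<j$ be the last index with $D_i>0$. By (8), $D_{i+1},\dots,D_j$ are negative and $1<\tau_i\le R$. Translate time so that $t_{i+1}=R$. Then $t_i=R-\tau_i\ge0$. Set $A=|D_{i+1}|/\varepsilon$, so that

$$0<A=D_i(\tau_i-1)/\varepsilon\le D_i\le\ell.$$

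We claim that there is $\theta\ge0$ with $\bar t\le2R+\theta$ such that

$$D\ge Ad_\theta\ \text{ on }[t_i,\bar t],\qquad D(\bar t)=Ad_\theta(\bar t).\tag{13}$$

On $[t_i,R]$, the inequality holds for every $\theta$, because

$$D(t)=-A\varepsilon+D_i(R-t)\ge A(1-t).$$

For the remaining interval, put $S=\bar t-R$ and $y(\sigma)=D(R+\sigma)/D(R)$ for $0\le\sigma\le S$. By (8), $y$ is convex and

$$1-\sigma\le y(\sigma)\le e^{-\sigma}.$$

Consider $f(\theta)=e^{-\theta}(1-S+\theta)$ on the interval $[\max\{0,S-R\},S]$. At the right endpoint, $f(S)=e^{-S}\ge y(S)$. At the left endpoint, $f\le y(S)$. Indeed, if $S\le R$, this is the inequality $1-S\le y(S)$. If $S>R$, put $\sigma_j=t_j-R$. Then $\sigma_j\ge S-R$ and $y(\sigma_j)>0$, so

$$y(S)=y(\sigma_j)(1-(S-\sigma_j))\ge-\varepsilon e^{-\sigma_j}\ge-\varepsilon e^{-(S-R)}=f(S-R).$$

We can therefore choose $\theta$ in this interval with $f(\theta)=y(S)$.

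The function $y_\theta(\sigma)=-d_\theta(R+\sigma)/\varepsilon$ equals $e^{-\sigma}\ge y(\sigma)$ on $[0,\theta]$. On $[\theta,S]$ it is affine, with $y_\theta(S)=y(S)$. Since $y$ is convex, $y_\theta\ge y$ there too. This proves (13).

Now let $z^*$ be the test solution for $\ell^*$ and this $\theta$, and take $\kappa=A/\ell^*\le\ell/\ell^*$. At time $t_i$, validity of both solutions gives

$$z\ge D_i\ge A=\kappa\ell^*\ge\kappa z^*.$$

At $x=0$, we have $z\ge\kappa z^*$ by (13). Lemma 4 yields

$$z(x,\bar t)\ge\kappa z^*(x,\bar t)\ge\kappa z^*(0,\bar t)=z(0,\bar t).$$

Thus $u(0,\bar t)\ge0$, which completes the induction. ∎

**Remark 1.** For periodic sampling with period $R$, this proof has $i=j-1$ and $\theta=0$. The converse argument works with the periodic schedule itself. Periodic sampling is therefore valid for all admissible data if and only if the single test solution with $\theta=0$ is valid.

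#### 3.2.4 Necessary conditions and definition of the threshold

Put $h(R)=2\sqrt R(\sqrt2-R)$ and $\Gamma(x,t)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$.

**Lemma 5.** *Let $R>1$ and suppose that (C) holds. Then*

$$R<\sqrt2,\qquad R<1/\lambda,\qquad R-1<e^{-\lambda R}.\tag{14}$$

*Proof.* Extend a test solution by zero for $x>s(t)$, and evenly to $x<0$. In the sense of distributions,

$$u_t-u_{xx}=2q\,\delta_0-\dot s\,(\delta_s+\delta_{-s}).$$

This gives the usual heat-potential representation

$$u(x,t)=\int_0^t\Big[2q(\sigma)\Gamma(x,t-\sigma)-\dot s(\sigma)\sum_\pm\Gamma(x\pm s(\sigma),t-\sigma)\Big]d\sigma.\tag{15}$$

Take $\theta=0$, $x=0$ and $t=2R$. The first term integrates to $\ell h(R)/\sqrt\pi$. Since $u(0,2R)\ge0$,

$$\frac{\ell h(R)}{\sqrt\pi}\ge\int_0^{2R}2\dot s(\sigma)\Gamma(s(\sigma),2R-\sigma)\,d\sigma>0.\tag{16}$$

Hence $R<\sqrt2$.

Next, integration by parts gives

$$\frac d{dt}\left(e^{\lambda t}\int_0^su\cos(\sqrt\lambda\,x)\,dx\right)=e^{\lambda t}\big(q-\dot s\cos(\sqrt\lambda\,s)\big).$$

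The cosines are positive because $s<\ell$. Also $u\ge0$, and $s$ increases from $0$. Therefore

$$\int_0^te^{\lambda\sigma}g_\theta(\sigma)\,d\sigma>0,\qquad0<t\le2R+\theta.$$

For $\theta=0$ and $t=2R$, this reads $\varepsilon e^{\lambda R}<1$. For $t=R+\theta$, it reads

$$\varepsilon\int_0^\theta e^{(\lambda-1)\sigma}d\sigma<\frac{1-e^{-\lambda R}}\lambda.$$

Letting $\theta\to\infty$ gives $\lambda<1$ and $\varepsilon<(1-\lambda)/\lambda$, that is, $R<1/\lambda$. ∎

We now define

$$\Theta(\ell)=\sup\{R>0:\text{(A) holds}\}.$$

Statement (A) holds for $R\le1$, so $1\le\Theta\le\sqrt2$ by Lemma 5. If $\Theta>1$, then (B) holds at $R=\Theta$. Hence (A), (C) and (14) hold at $R=\Theta$, and in particular $\Theta<\sqrt2$. The last assertion of Proposition 1 shows that $\Theta$ is nondecreasing.

Together with Lemmas 2 and 3, this proves the existence and validity assertions in Theorem 1(i). For $R>\Theta$, statement (B) fails, which proves Theorem 1(ii).

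### 3.3 Stability analysis

In this subsection, $C$ denotes constants that depend only on $\ell$.

#### 3.3.1 Decay of the input

Set $\gamma=1$ if $\Theta=1$. Otherwise set

$$\gamma=\min\Big\{1,\ \frac1\Theta\log\frac1{\Theta-1}\Big\}.$$

By (14), either $\lambda<\gamma\le1$ or $\gamma=1\le\lambda$.

For $0<\tau\le\Theta$, we have $|1-\tau|\le e^{-\gamma\tau}$. For $\tau\le1$ this follows from $1-\tau\le e^{-\tau}$, and for $\tau>1$ from $\tau-1\le\Theta-1\le e^{-\gamma\Theta}$. Thus (8) gives, for every schedule with $\sup_j\tau_j\le\Theta$,

$$|q(t)|+|D(t)|\le CD_0e^{-\gamma t},\qquad0<D_0\le\ell-s_0.\tag{17}$$

#### 3.3.2 Decay of the state

Let $\bar u$ solve the heat equation on $(0,\ell)$ with $-\bar u_x(0,t)=|q(t)|$ and $\bar u(\ell,t)=0$. Its initial value is $u_0$ extended by zero. Since $\bar u\ge0$ and $s\le\ell$, the maximum principle gives $0\le u\le\bar u$.

The eigenvalues of this fixed-domain problem are $(2n+1)^2\lambda$, $n\ge0$. Its kernel from the boundary flux to the temperature is bounded, uniformly in $x$, by

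$$G(t)=\frac2\ell\sum_{n\ge0}e^{-(2n+1)^2\lambda t}\le e^{-\lambda t}\Big(\frac2\ell+\frac1{\sqrt{\pi t}}\Big).$$

Here we used $(2n+1)^2\ge1+4n^2$ and compared the sum with an integral.

The unforced solution decays like $e^{-\lambda t}$ in $L_2$. It does so in $L_\infty$ too, by the maximum principle for $t\le1$ and the eigenfunction expansion for $t\ge1$. For $p\in\{2,\infty\}$, it follows that

$$\|u(t)\|_p\le Ce^{-\lambda t}\|u_0\|_p+CD_0\int_0^tG(t-\sigma)e^{-\gamma\sigma}d\sigma.$$

Splitting the integral at $t-\sigma=1$, we bound it by

$$Ce^{-\gamma t}+C\int_0^te^{-\lambda(t-\sigma)-\gamma\sigma}d\sigma\le C\omega(t).$$

The last step uses the two alternatives for $\gamma$. Finally, (7) gives $\ell-s\le|D|+C\|u\|_p$. With (17), we obtain

$$\|u(t)\|_p+|s(t)-\ell|\le C\big(\|u_0\|_p+|s_0-\ell|\big)\,\omega(t).$$

Squaring and returning to physical units proves (5) and its $L_\infty$ version.

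#### 3.3.3 Optimality of the estimate

Choose $\tau_j=\min\{R,\frac12\}/(j+1)$. Then $t_j\to\infty$ and $\sum_j\tau_j^2<\infty$. Since $1-\tau\ge e^{-\tau-\tau^2}$ for $0\le\tau\le\frac12$, there is $m_1>0$ with $q(t)\ge m_1e^{-t}$.

Let $P(t)=\int_0^su\cos\frac{\pi x}{2s}\,dx$. Then

$$\dot P=q-\frac{\pi^2}{4s^2}P+\frac{\pi\dot s}{2s^2}\int_0^sxu\sin\frac{\pi x}{2s}\,dx\ \ge\ q-\frac{\pi^2}{4s^2}P.$$

Since $s\ge s_0$ and $\ell-s$ decays exponentially, the nonnegative function $\pi^2/(4s^2)-\lambda$ is integrable on $(0,\infty)$. Consequently there are $m_2,m_3>0$ such that

$$P(t)\ge m_2\int_0^te^{-\lambda(t-\sigma)-\sigma}d\sigma\ge m_3\,\omega(t),\qquad t\ge1.$$

We have $P\le\sqrt\ell\,\|u\|_2$. On $[0,1]$, we have $\ell-s\ge D\ge D(1)>0$. These bounds give (iii) and complete the proof of Theorem 1. ∎

## 4 Evaluation of the Maximal Sampling Diameter

### 4.1 Statement of the result

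**Theorem 2.** *The function $\Theta$ has the following properties.*

*(a) $\Theta(\ell)=1$ for $\ell\le\pi/2$. For $\ell>\pi/2$,*

$$1<\Theta(\ell)<\min\{\sqrt2,\ 4\ell^2/\pi^2\}.$$

*(b) For $\ell\ge4$, let $R_\ell$ be the root of $h(R)=\sqrt\pi/\ell$ in $[\frac{1+\sqrt2}2,\sqrt2)$. Then*

$$\Theta(\ell)\ge R_\ell>\sqrt2-\frac{\sqrt\pi}{2\ell}.$$

*(c) As $\ell\to\infty$,*

$$\Theta(\ell)=\sqrt2-\frac{\sqrt\pi}{2^{5/4}\,\ell}+o(1/\ell).$$

The root in (b) exists and is unique. Indeed, $h$ decreases on $[1,\sqrt2]$, $h(\sqrt2)=0$, and $h(\frac{1+\sqrt2}2)>0.45>\sqrt\pi/4$.

### 4.2 The transition at $\ell=\pi/2$

Lemma 5 gives all of (a) except the inequality $\Theta>1$. Fix $\ell>\pi/2$. We prove (C) for small $\varepsilon\le\frac12$, uniformly in $\theta$.

On $[0,1]$, the test solution does not depend on $\varepsilon$ or $\theta$. Write $s_1=s(1)$ and $u_1=u(\cdot,1)$. We have $u_1\ge0$ and $u_1'(0)<0$, so $u_1(0)>0$. Since $D(1)=0$, it follows that $s_1<\ell$. Choose $a$ and $a'$ with

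$$\pi/2<a<\pi,\qquad\max\{a,s_1\}<a'<\ell.$$

For $1\le t\le2R+\theta$, (11) and (12) give

$$D(t)\le\varepsilon^2\ell,\qquad q(t)\ge-\varepsilon\ell\min\{1,e^{3-t}\}.\tag{18}$$

Suppose that $u(0,\cdot)$ has a first zero $\bar t\in(1,2R+\theta]$. The solution is valid on $[0,\bar t]$. We obtain a contradiction in three steps.

**Step 1: the interface passes $a'$.** Let $\hat u$ solve the heat equation on $(0,\ell)$ with zero initial value, $\hat u(\ell,t)=0$, and boundary flux $\ell\,\mathbf 1_{[0,3/2]}$. Choose $\sigma_1>1$ such that

$$\int_0^\ell\hat u(x,t)\,dx<\frac{\ell-a'}2\qquad(t\ge\sigma_1),$$

and require $\varepsilon^2\ell\le(\ell-a')/2$.

Suppose that $s(t)<a'$ for some $t\in[\sigma_1,\bar t]$. Then $u\le\hat u$ up to time $t$, and (7) and (18) give $s(t)>a'$. This is impossible, so $s\ge a'$ on $[\sigma_1,\bar t]$.

**Step 2: a uniform lower bound.** Let $v$ solve the heat equation with zero flux at $x=0$ and zero value at the right endpoint, in two stages. For $1\le t\le\sigma_1$, the domain is $(0,s_1)$ and the initial value is $u_1$. For $\sigma_1\le t\le\sigma_2:=\sigma_1+1$, the domain is $(0,a')$ and the initial value is $v(\cdot,\sigma_1)$ extended by zero.

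By the strong maximum principle, there is $\delta>0$, independent of $\varepsilon$ and $\theta$, such that

$$v(0,t)\ge2\delta\quad(1\le t\le\sigma_2),\qquad v(x,\sigma_2)\ge2\delta\quad(0\le x\le a).$$

The function $u+\varepsilon\ell(a'-x)$ solves the heat equation, is nonnegative on these domains, and has nonnegative boundary flux by (18). It therefore dominates $v$ up to time $\min\{\bar t,\sigma_2\}$. If $\varepsilon\ell a'\le\delta$, it follows that $\bar t>\sigma_2$ and that $u(\cdot,\sigma_2)\ge\delta$ on $[0,a]$.

**Step 3: a barrier that tolerates cooling.** The function $\delta e^{\sigma_2-t}\sin(a-x)$ solves the heat equation and vanishes at $x=a$. Its boundary flux is $\delta e^{\sigma_2-t}\cos a$, which is negative because $\pi/2<a<\pi$.

By (18), this flux is at most $q$ if $\varepsilon\ell e^3\le\delta e^{\sigma_2}|\cos a|$. The maximum principle on $[0,a]\times[\sigma_2,\bar t]$ then gives

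$$u(0,\bar t)\ge\delta e^{\sigma_2-\bar t}\sin a>0,$$

a contradiction.

All the restrictions on $\varepsilon$ are independent of $\theta$. Lemma 2 therefore gives (C), which proves (a). ∎

### 4.3 An explicit lower bound

Let $\ell\ge4$ and $R=R_\ell$. We verify (C) by comparison with a linear problem.

Let $\tilde u$ solve the heat equation on $(0,\ell)$ with initial value $-1$, flux $\ell g_\theta$ at $x=0$, and zero flux at $x=\ell$. Then

$$\tilde u(0,t)=F_\theta(t):=\int_0^tK(t-\sigma)g_\theta(\sigma)\,d\sigma-1,$$

where, with $\nu_n=n^2\pi^2/\ell^2$ and by Poisson summation,

$$K(t)=\sum_{n\in\mathbb Z}e^{-\nu_nt}=\frac\ell{\sqrt{\pi t}}\sum_{n\in\mathbb Z}e^{-n^2\ell^2/t}.\tag{19}$$

**Lemma 6.** *$F_\theta(t)\ge0$ for all $\theta\ge0$ and $1\le t\le2R+\theta$.*

*Proof.* For $1\le t\le R$, this follows from $K\ge1$.

For $R\le t\le2R+\theta$, put $\theta'=\max\{0,t-2R\}\le\theta$. By (12), $g_\theta\ge g_{\theta'}$ on $[0,t]$, so $F_\theta(t)\ge F_{\theta'}(t)$. Also,

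$$F_0(R+\sigma)=\int_\sigma^{\sigma+R}K-\varepsilon\int_0^\sigma K-1$$

decreases for $0\le\sigma\le R$, because $K$ is positive and decreasing. It thus suffices to prove that $W(\theta):=F_\theta(2R+\theta)$ is nonnegative for all $\theta\ge0$.

Explicitly,

$$W(\theta)=\int_{R+\theta}^{2R+\theta}K-\varepsilon e^{-\theta}\left(\int_0^RK+\int_0^\theta e^\sigma K(R+\sigma)\,d\sigma\right)-1.$$

Differentiation gives $W'(\theta)+W(\theta)=H(R+\theta)$, where

$$H(t)=\int_t^{t+R}K+K(t+R)-RK(t)-1=\sum_{n\ne0}\phi(\nu_n)e^{-\nu_nt},$$

$$\phi(\nu)=\int_0^Re^{-\nu\sigma}d\sigma+e^{-\nu R}-R.$$

The function $\phi$ decreases from $1$ to $-R$, so it has a unique zero $\nu_*$. Every term of the series for $e^{\nu_*t}H(t)$ is nondecreasing in $t$. Hence $H(R)\ge0$ implies $H\ge0$ on $[R,\infty)$, and then $e^\theta W(\theta)$ is nondecreasing. It remains to check $W(0)\ge0$ and $H(R)\ge0$.

By (19), $K(t)=\ell/\sqrt{\pi t}+K_1(t)$, where $K_1$ is nonnegative and nondecreasing on $(0,2\ell^2]$. This interval contains $(0,2R]$. Since $\varepsilon\le1$, the contributions of $K_1$ to $W(0)$ and $H(R)$ are nonnegative. Therefore

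$$W(0)\ge\frac{\ell h(R)}{\sqrt\pi}-1=0,$$

and

$$H(R)\ge\frac\ell{\sqrt{\pi R}}\Big(\frac1{\sqrt2}-(3-2\sqrt2)R\Big)-1=\frac\ell{\sqrt{\pi R}}\Big(2R^2-3R+\frac1{\sqrt2}\Big)\ge0.$$

The equality uses $\ell h(R)=\sqrt\pi$. The last inequality holds because $\frac{1+\sqrt2}2$ is the larger root of the quadratic. ∎

*Proof of Theorem 2(b).* Put $\tilde z=\ell d_\theta+\int_0^x\tilde u\,dy$. It solves the heat equation with

$$\tilde z(0,t)=\ell d_\theta(t)\le\ell,\qquad\tilde z(\ell,t)=0,\qquad\tilde z(x,0)=\ell-x.$$

Hence $\tilde z\le\ell-x$.

Let $z$ be the test solution. As long as $s<\ell$, we have $z=\tilde z$ at $x=0$ and $z=\ell-s\ge\tilde z$ at $x=s$. The maximum principle gives $z\ge\tilde z$, and so $u(0,t)\ge F_\theta(t)$. Use Lemma 6 for $t\ge R$, and positivity of the input for $t\le R$. By Lemma 2, the test solution exists and is valid until $s$ reaches $\ell$ or $t$ reaches $2R+\theta$.

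Suppose that $s$ first reaches $\ell$ at a time $\bar t\le2R+\theta$. Then $D(\bar t)\le0$ by (7), so $\bar t\ge1$. Moreover,

$$\tilde z(x,\bar t)\le z(x,\bar t)\le z(\ell,\bar t)=0,\qquad0\le x\le\ell.$$

At later times, $\tilde z(\ell,t)=0$ and $\tilde z_x(0,t)=F_\theta(t)\ge0$. The maximum principle thus keeps $\tilde z\le0$. This contradicts $\tilde z(0,2R+\theta)=\ell\varepsilon^2e^{-\theta}>0$.

Therefore (C) holds and $\Theta\ge R_\ell$. Finally, $\sqrt2-R_\ell=\sqrt\pi/(2\ell\sqrt{R_\ell})<\sqrt\pi/(2\ell)$. ∎

### 4.4 The limit of large gain

By (b), $\Theta\to\sqrt2$ and $\ell h(\Theta)\le\sqrt\pi$. For the reverse inequality, consider the test solution with $R=\Theta$ and $\theta=0$. Fix $\eta\in(0,1)$.

We first show that $s(\eta)\to\infty$ as $\ell\to\infty$. Evaluate (15) at $t=\eta$ and $x=s(\eta)+1$, where $u=0$. Since $\Gamma(y,t)\le\frac14$ for $|y|\ge1$, we obtain

$$2\ell\int_0^\eta\Gamma(s(\eta)+1,\sigma)\,d\sigma\le\frac{s(\eta)}2.$$

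Thus $s(\eta)$ cannot stay bounded along any sequence $\ell\to\infty$.

Now keep only the part $\sigma\le\eta$ of the integral in (16):

$$\frac{\ell h(\Theta)}{\sqrt\pi}\ge\frac1{\sqrt{2\pi\Theta}}\int_0^{s(\eta)}e^{-x^2/(4(2\Theta-\eta))}dx\ \longrightarrow\ \Big(1-\frac\eta{2\sqrt2}\Big)^{1/2}.$$

Letting $\eta\to0$ gives $\ell h(\Theta)\to\sqrt\pi$. Since $h(\Theta)=2\sqrt\Theta(\sqrt2-\Theta)$ and $2\sqrt\Theta\to2^{5/4}$, this proves (c). ∎

## 5 Numerical Example

We evaluate the bounds for the paraffin data of [1]; no simulation is involved. These data give $\alpha\approx1.170\times10^{-7}\,{\rm m^2/s}$, $s_r=2$ cm and $c=5\times10^{-3}\,{\rm s^{-1}}$. Hence $\ell\approx4.134$, $R_\ell>1.22$ and $\mu\approx7.22\times10^{-4}\,{\rm s^{-1}}$.

| | Theorem 1 of [1] | Theorems 1 and 2 |
|---|---|---|
| Validity guaranteed | $r>0$, $R<200$ s | $R\le244$ s |
| Validity fails for some data and schedule | not addressed | $R\ge283$ s |
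| Decay rate of $\Psi$ | $3.66\times10^{-5}\,{\rm s^{-1}}$ | $1.44\times10^{-3}\,{\rm s^{-1}}$, optimal |

The ten-minute period printed in [1] together with this gain corresponds to $cR=3$, which lies outside both guaranteed ranges.

## 6 Conclusion and Future Work

For the one-phase Stefan problem under the ZOH law (4), the condition $cR\le\Theta(s_r\sqrt{c/\alpha})$ is necessary and sufficient for validity over all admissible data and schedules. The optimal decay estimate holds on this entire range. The limit $1/c$ is exact when the gain is at most the slowest diffusion rate. For larger gains it is exceeded, by a factor that tends to $\sqrt2$.

For $\ell>\pi/2$, Proposition 1 characterizes $\Theta$ and Theorem 2 bounds it, but we do not have a closed formula. We have not treated the two-phase problem, where the interface need not be monotone and Lemma 4 would have to be modified. The corresponding threshold for observer-based feedback is also left open.
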